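\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Magic squares of powers without the circle method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rome and Yamagishi used the Hardy--Littlewood circle method to show that magic
squares of $d^{\textnormal{th}}$ powers exist in every sufficiently large order,
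and magic squares of squares in every order $n \geq 4$. We give short,
self-contained proofs of both theorems. The first follows from H\"older's
inequality and a tiling of the square. The argument applies to every sequence of
polynomial growth, and it makes the broken diagonals magic as well. The second
follows by adding borders to a few explicit squares.
\end{abstract}

\maketitle

\section{Introduction}
By a \emph{magic square} of order $n$ we mean an $n \times n$ array of distinct
positive integers with the same sum along each row, each column and both main
diagonals. It is \emph{pandiagonal} if all the broken diagonals, which wrap around
the edges of the array, have this sum too.

Euler found a magic square of squares of order $4$ in 1770, and
Figure~\ref{fig:five} shows one of order $5$ due to Boyer \cite{Boyer}. On geometric
grounds, V\'arilly-Alvarado \cite[Conjecture 4.3]{VA} predicted that they exist in
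all large orders.

\begin{figure}[ht]
\[
\begin{array}{|c|c|c|c|c|}
\hline
1^2 & 2^2 & 31^2 & 3^2 & 20^2\\ \hline
22^2 & 16^2 & 13^2 & 5^2 & 21^2\\ \hline
11^2 & 23^2 & 10^2 & 24^2 & 7^2\\ \hline
12^2 & 15^2 & 9^2 & 27^2 & 14^2\\ \hline
25^2 & 19^2 & 8^2 & 6^2 & 17^2\\ \hline
\end{array}
\]
\caption{Boyer's square, with common sum $1375$.}\label{fig:five}
\end{figure}

Rome and Yamagishi confirmed this prediction and extended it to all powers.

\begin{theorem}[{\cite[Theorem 1.2]{RY}}]\label{thm:squares}
Magic squares of squares exist in every order $n \geq 4$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{RY}}]\label{thm:powers}
For each $d \geq 3$, magic squares of $d^{\textnormal{th}}$ powers exist in every
order $n$ beyond some threshold $n_0(d)$.
\end{theorem}

The purpose of this paper is to give simple proofs of these two theorems. It turns
out that Theorem~\ref{thm:powers} requires no arithmetic property of the powers,
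only their rate of growth. It is the case $a_x = x^d$ of the following result.

\begin{theorem}\label{thm:general}
Let $d \geq 1$ be an integer and let $\A = \{a_1 < a_2 < \cdots\}$ be an infinite
set of positive integers with $a_x \ll x^d$. For every $n \geq 42(4d+2)^4$ there is
a pandiagonal magic square of order $n$ with all entries in $\A$.
\end{theorem}

For instance, $\A$ may consist of the powers of the primes to any fixed exponent.
Some quantitative information is lost. The proof in \cite{RY} gives an asymptotic
count of solutions and an admissible $n_0(d)$ of size $(4+o(1))\,d\log d$. We prove
Theorems~\ref{thm:squares} and~\ref{thm:powers} in full, but we recover neither of
these refinements: our value of $n_0(d)$ has order $d^4$.

\subsection{Earlier work on magic squares of powers}
Explicit constructions cover special orders. Derksen, Eggermont and van den Essen
\cite{DEV} built multimagic squares of every degree, and hence magic squares of
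$d^{\textnormal{th}}$ powers, in orders at least exponential in $d$. The taxicab
method of Morgenstern and Labelle \cite{Lab} turns equal sums of like powers into
squares of certain composite orders with magic rows and columns. Many further
examples are collected in \cite{list} and surveyed in \cite[Section 1.1]{RY}.

To reach every large order, Rome and Yamagishi count the solutions of the $2n+1$
equations that define a magic square. They rely on a companion paper \cite{RY2} on
systems of diagonal equations, which draws on recent progress on Waring's problem
\cite{BW}. They then bound the singular series and singular integral from below, and
construct many disjoint bases among the columns of the coefficient matrix. Flores
\cite{F1} independently applied the circle method to multimagic squares. In
\cite{F2} he replaced the construction of bases by a rank criterion and lowered the
threshold to $(2+o(1))\,d\log d$, with the same analytic input.

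\subsection{Avoiding the circle method}
If entries may repeat, a magic square is easy to find. Colour the cells so that each
line contains each colour equally often, and put one number on each colour. We cut
such a square into tiles, each the image of a four-dimensional box whose axes run
along the rows, the columns and the two diagonal directions. A tile can be exchanged
for any other with the same sums along its axes, and the square stays magic. So it is
enough to find many tiles with the same sums and no repeated entries. The values of
these sums are irrelevant, and for this reason the Cauchy--Schwarz inequality can
take the place of an asymptotic formula. There are no major or minor arcs, no local
densities and no rank conditions.

Several of the ideas have well-known sources. Building magic squares from colourings
goes back to La Hire and Euler, and bordering is older still. The pigeonhole
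principle is the classical way to produce equal sums of like powers
\cite[Chapter XXI]{HW}. Using H\"older's inequality to discard solutions with
repeated variables follows Ruzsa's treatment of a single symmetric equation
\cite{Ruzsa}. Lemma~\ref{lem:holder} is an inequality of Gowers--Cauchy--Schwarz
type, of the kind studied by Hatami \cite{Hatami} and by Conlon and Lee \cite{CL} for
weakly norming graphs and hypergraphs. Our contribution is the reduction of the
problem to a system on which these tools work. Everything we use is proved or
displayed below.

\subsection*{Notation}
We write $e(z) = e^{2\pi i z}$, and $|S|$ for the size of a finite set $S$. Implied
constants may depend on $d$, on $\A$ and on the box under discussion, but never on
the parameter $X$.

\section{Magic squares of powers}\label{sec:main}
Here we state three propositions and deduce the theorems from them. Throughout, $d$
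and $\A$ are as in Theorem~\ref{thm:general}.

\begin{definition}
A \emph{box} with \emph{sides} $k_1, \ldots, k_4 \geq 2$ is a set
$B = \prod_{\nu=1}^4 \{0, \ldots, k_\nu - 1\}$. A \emph{rod} in direction $\nu$ is a
set of $k_\nu$ points of $B$ that differ only in the $\nu$-th coordinate. An
\emph{array} on $B$ is a map $B \to \ZZ$. Two arrays $Y, Y'$ on $B$ are
\emph{equivalent} if
\[
\sum_{b \in \rho} Y(b) = \sum_{b \in \rho} Y'(b) \quad \text{for every rod } \rho.
\]
\end{definition}

The tiles are supplied by the first proposition, which is proved in
Section~\ref{sec:arrays}.

\begin{proposition}\label{prop:arrays}
Let $B$ be a box whose sides all exceed $4d$, and let $m \geq 2$. Then there are $m$
equivalent arrays $B \to \A$ whose $m|B|$ entries are all distinct.
\end{proposition}

They are assembled by the second, which is proved in Section~\ref{sec:tiling}.

\begin{proposition}\label{prop:tiling}
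Consider a list of boxes whose sizes add up to $n/\gcd(n,6)$. Suppose that on each
box we are given $n^2$ equivalent arrays, and that the entries of all these arrays,
taken together, are distinct positive integers. Then some of these entries can be
arranged into a pandiagonal magic square of order $n$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:powers} and~\ref{thm:general}]
Put $k = 4d+1$ and $M = n/\gcd(n,6)$, so that $M \geq 7(k+1)^4$. Working modulo $k$,
$k^2$ and $k^3$ in turn, we can choose integers $l_0, l_1, l_2 \in [k, 2k)$ such that
\[
M = (k+1)^3 l_0 + k(k+1)^2 l_1 + k^2(k+1) l_2 + k^3 l_3
\]
for some integer $l_3$. Each of the first three terms is less than $2(k+1)^4$, so
$l_3 \geq k$. Thus $M$ is the total size of four boxes whose sides exceed $4d$.

Apply Proposition~\ref{prop:arrays} to these boxes one after another. If $t$ integers
have been used so far, take $m = n^2 + t$. At most $t$ of the resulting arrays
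contain a used integer, and we keep $n^2$ of the others. Proposition~\ref{prop:tiling}
now gives Theorem~\ref{thm:general}, and with it Theorem~\ref{thm:powers}.
\end{proof}

Theorem~\ref{thm:squares} includes small orders, so we prove it separately.

\begin{definition}
A rational matrix is \emph{balanced} if its entries have distinct non-zero absolute
values and the squares of the entries in each row and each column have mean $1$. A
square balanced matrix is \emph{fully balanced} if the squares of the entries on each
main diagonal also have mean $1$.
\end{definition}

Clearing denominators in a fully balanced matrix and squaring its entries gives a
magic square of squares. The following building blocks are written down in
Section~\ref{sec:blocks}.

\begin{proposition}\label{prop:blocks}
There exist a balanced $3 \times 4$ matrix and fully balanced matrices of orders $4$,
$6$, $7$ and $9$. Each can be chosen so that the absolute values of its entries avoid
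any given finite set.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
Let $Z$ be fully balanced of order $n$, where $n = 4$ or $n \geq 6$. Then $n$ is a sum
of threes and fours. By placing balanced $4 \times 3$ and $4 \times 4$ blocks side by
side, we form two balanced $4 \times n$ matrices $P$ and $Q$. Let $E$ be fully
balanced of order $4$. We choose all the blocks successively, so that no absolute
value occurs twice among the entries of $Z$, $P$, $Q$ and $E$. Cut $P$ and $Q$ into
upper halves $P_1, Q_1$ and lower halves $P_2, Q_2$, and cut $E$ into four
$2 \times 2$ blocks $E_{ij}$. Then
\[
\begin{bmatrix}
E_{11} & P_1 & E_{12}\\
Q_1^{T} & Z & Q_2^{T}\\
E_{21} & P_2 & E_{22}
\end{bmatrix}
\]
is fully balanced of order $n+4$. Indeed, each of its rows and columns consists of two
complete rows or columns of $Z$, $P$, $Q$, $E$, and each main diagonal consists of a
main diagonal of $E$ and one of $Z$. Starting from the orders $4$, $6$, $7$ and $9$,
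we reach every $n \geq 4$ except $n = 5$, which is covered by Figure~\ref{fig:five}.
\end{proof}

\section{Equivalent arrays: Proof of Proposition~\ref{prop:arrays}}\label{sec:arrays}
Let $V = |B|$. Attach a variable $\alpha_\rho \in [0,1]$ to each rod $\rho$, write
$\balpha = (\alpha_\rho)$, and put
\[
\theta_b = \sum_{\rho \ni b} \alpha_\rho \qquad (b \in B).
\]

\begin{lemma}\label{lem:holder}
For any family $\g = (g_b)_{b \in B}$ of continuous functions
$\RR/\ZZ \to [0,\infty)$, we have
\[
\int \prod_{b \in B} g_b(\theta_b) \dd\balpha
\leq \prod_{c \in B} \bigg( \int \prod_{b \in B} g_c(\theta_b) \dd\balpha \bigg)^{1/V}.
\]
\end{lemma}

\begin{proof}
Denote the left side by $\Lambda(\g)$. Fix a direction $\nu$, and let $\bbeta$ be the
vector of variables attached to the rods in that direction. Every other rod lies in
exactly one of the slices $B_t = \{b \in B : b_\nu = t\}$, where $0 \leq t < k_\nu$.
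Let $G_t(\bbeta)$ be the integral of $\prod_{b \in B_t} g_b(\theta_b)$ over the
variables of the rods lying in $B_t$. Then $\Lambda(\g) = \int \prod_t G_t \dd\bbeta$.

Let $\g^{(t)}$ be the family obtained by copying the functions on $B_t$ to all the
parallel slices. For this family every slice contributes the same factor
$G_t(\bbeta)$, so $\Lambda(\g^{(t)}) = \int G_t^{k_\nu} \dd\bbeta$. H\"older's
inequality therefore gives
\[
\Lambda(\g) \leq \prod_{0 \leq t < k_\nu} \Lambda(\g^{(t)})^{1/k_\nu}.
\]
Apply this for $\nu = 1, 2, 3, 4$ in succession. Choosing the slices
$c_1, c_2, c_3, c_4$ leads to the family in which every function is $g_c$, and this
family appears with exponent $1/(k_1k_2k_3k_4) = 1/V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arrays}]
Let $X$ be a large integer and consider the $X^V$ arrays
$B \to \{a_1, \ldots, a_X\}$. The number of rods is $R = V \sum_\nu 1/k_\nu < V/d$, so
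$dR \leq V - 1$. Each rod sum takes $O(X^d)$ values, so the arrays fall into
$O(X^{V-1})$ equivalence classes $C$. By the Cauchy--Schwarz inequality, the number
$J$ of ordered pairs $(Y,Y')$ of equivalent arrays satisfies
\begin{equation}\label{eq:lower}
J = \sum_C |C|^2 \gg X^{2V}/X^{V-1} = X^{V+1}.
\end{equation}
By orthogonality, the integral
\begin{equation}\label{eq:indicator}
\int \prod_{b \in B} e\big(\theta_b (Y(b) - Y'(b))\big) \dd\balpha
\end{equation}
equals $1$ if $Y$ and $Y'$ are equivalent and $0$ otherwise. Summing over $Y$ and
$Y'$, we obtain
\[
J = \int F^2 \dd\balpha, \quad \text{where} \quad
F = \prod_{b \in B} |f(\theta_b)| \quad \text{and} \quad
f(\theta) = \sum_{x=1}^X e(\theta a_x).
\]
Hence $\int F^r \dd\balpha \leq J^{r/2}$ for $r \in \{0,1,2\}$, the case $r = 1$ being
Cauchy--Schwarz.

Fix two of the $2V$ positions in a pair $(Y,Y')$, and let $J'$ count the equivalent
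pairs having equal entries in these two positions. Sum \eqref{eq:indicator} over all
pairs with this coincidence. The repeated entry contributes a factor of modulus at
most $X$, and each of the other $2V-2$ entries contributes a factor
$f(\pm\theta_b)$. Thus there are exponents $r_b \in \{0,1,2\}$ with
$\sum_b r_b = 2V-2$ such that
\[
J' \leq X \int \prod_{b \in B} |f(\theta_b)|^{r_b} \dd\balpha
\leq X \prod_{c \in B} \bigg( \int F^{r_c} \dd\balpha \bigg)^{1/V}
\leq X J^{1 - 1/V} \ll X^{-1/V} J.
\]
Here the second step is Lemma~\ref{lem:holder} and the last is \eqref{eq:lower}.

Call an equivalent pair \emph{bad} if its $2V$ entries are not all distinct. Summing
over the $\binom{2V}{2}$ choices of two positions, we see that for large $X$ there are
fewer than $J/m^2$ bad pairs. So some class $C$ contains fewer than $|C|^2/m^2$ bad
pairs. Choose $Y_1, \ldots, Y_m$ independently and uniformly from $C$. The probability
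that $(Y_i, Y_j)$ is bad for some $i < j$ is at most $\binom{m}{2}/m^2 < 1$, so some
choice has all its entries distinct.
\end{proof}

\section{Tiling the square: Proof of Proposition~\ref{prop:tiling}}\label{sec:tiling}
Identify the cells of the square with $(\ZZ/n\ZZ)^2$. A \emph{line} in direction
$1$, $2$, $3$ or $4$ is a coset of the subgroup generated by $(1,0)$, $(0,1)$, $(1,1)$
or $(-1,1)$, respectively. The lines are exactly the rows, the columns and the
diagonals, main or broken. Put
\[
w_1 = (6,0), \qquad w_2 = (0,3), \qquad w_3 = (2,2), \qquad w_4 = (-6,6).
\]
Translation by $w_\nu$ preserves each line in direction $\nu$, and it adds $6$ to the
value of $i + 2j$ at a cell $(i,j)$.

Let $h = \gcd(n,6)$ and $M = n/h$. For each cell $(i,j)$ there are unique
$r \in \{0, \ldots, h-1\}$ and $c \in \ZZ/M\ZZ$ with
\[
i + 2j \equiv r + 6c \pmod n,
\]
and we call $c$ the \emph{colour} of the cell. Translation by any $w_\nu$ adds $1$ to
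the colour. Therefore all colours are equally frequent on any given line, that is,
\begin{equation}\label{eq:colours}
\text{every line contains exactly $h$ cells of each colour.}
\end{equation}

Divide the colours $0, \ldots, M-1$ into intervals, one of length $|B|$ for each box
$B$ in the list. It suffices to fill the cells belonging to each interval with
distinct entries of the arrays on its box, in such a way that they contribute equally
to all lines.

Fix a box $B$ with sides $k_1, \ldots, k_4$ and interval $I = [s, s+|B|)$. For
$b \in B$, let
\begin{align*}
\iota(b) &= b_1 + k_1 b_2 + k_1k_2 b_3 + k_1k_2k_3 b_4,\\
\pi(b) &= b_1 w_1 + k_1 b_2 w_2 + k_1k_2 b_3 w_3 + k_1k_2k_3 b_4 w_4.
\end{align*}
Then $\iota$ is a bijection from $B$ to $\{0, \ldots, |B|-1\}$. Let $S$ be the set of
cells of colour $s$. Translation by $\pi(b)$ maps $S$ bijectively onto the set of
cells of colour $s + \iota(b)$. Hence each cell with colour in $I$ is uniquely of the
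form $p + \pi(b)$ with $p \in S$ and $b \in B$. As $|S| \leq n^2$, we may assign to
each $p \in S$ a different one of the given arrays on $B$, say $Y_p$. We write
$Y_p(b)$ in the cell $p + \pi(b)$. No entry is used twice.

Let $Y$ be a fixed one of the given arrays on $B$, and let $L$ be a line in direction
$\nu$. Changing $b_\nu$ changes $\pi(b)$ by a multiple of $w_\nu$. So for each
$p \in S$ the set $\{b \in B : p + \pi(b) \in L\}$ is a disjoint union of rods in
direction $\nu$, and $Y_p$ and $Y$ have the same sum over it. The contribution of our
cells to $L$ is therefore
\[
\sum_{p \in S} \sum_{\substack{b \in B\\ p + \pi(b) \in L}} Y_p(b)
= \sum_{p \in S} \sum_{\substack{b \in B\\ p + \pi(b) \in L}} Y(b)
= \sum_{b \in B} Y(b)\, \big|(S + \pi(b)) \cap L\big|
= h \sum_{b \in B} Y(b),
\]
by \eqref{eq:colours}. This does not depend on $L$, as required. \qed

\section{Points on ellipses: Proof of Proposition~\ref{prop:blocks}}\label{sec:blocks}
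For each shape we give a matrix whose entries are polynomials of degree exactly one in
$\QQ[u,v]$, no two of them equal or opposite. We also give an ellipse over $\QQ$, with
a rational point, on which all the required means equal $1$. This is enough. The
ellipse has infinitely many rational points, as one sees by drawing lines of rational
slope through the known one. On the other hand, we must avoid only finitely many
equations, each saying that an entry has a prescribed value or equals another entry up
to sign. Each defines a line or the empty set, and so excludes at most two points of
the ellipse.

For the shape $3 \times 4$, take
\[
\begin{bmatrix}
1-2u+2v & 1-2u-2v & 1-6u+2v & 1-6u-2v\\
1+u-v & 1+u+v & 1-3u+v & 1-3u-v\\
1-5u-v & 1-5u+v & 1-5u-3v & 1-5u+3v
\end{bmatrix}
\]
and put $q = 5u^2 + v^2 - 2u$. The sums of squares along the rows are $4+16q$, $4+4q$
and $4+20q$, and along the columns they are $3+6q$, $3+6q$, $3+14q$ and $3+14q$. We
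use the ellipse $q = 0$, which contains $(0,0)$. (Up to the signs of the entries, the
columns are then the vectors $(1,\pm1,\pm1)$ rotated about the axis $(1,2,0)$.)

For order $4$, take the following specialisation of Euler's parametric square (see
\cite{Boyer}):
\[
\begin{bmatrix}
u-30v & 6u+59v & 3u-38v & 2u-105v\\
2u+87v & 3u-70v & 6u-5v & u+66v\\
6u-59v & u+30v & 2u+105v & 3u+38v\\
3u+70v & 2u-87v & u-66v & 6u+5v
\end{bmatrix}.
\]
The sum of squares along each row, column and main diagonal is $50(u^2 + 337v^2)$. We
use the ellipse $50(u^2 + 337v^2) = 4$, which contains $(1/65, 1/65)$.

For orders $6$, $7$ and $9$, we start from three bimagic squares, due respectively to
Wr\'oblewski, Morgenstern and Pfeffermann (see \cite{list}):
{\small
\begin{gather*}
\begin{bmatrix}
17&36&55&124&62&114\\
58&40&129&50&111&20\\
108&135&34&44&38&49\\
87&98&92&102&1&28\\
116&25&86&7&96&78\\
22&74&12&81&100&119
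\end{bmatrix},
\qquad
\begin{bmatrix}
26&50&51&21&19&10&61\\
18&42&49&47&17&7&58\\
57&41&1&22&54&38&25\\
15&53&31&34&37&62&6\\
27&11&14&46&67&43&30\\
66&39&48&5&24&33&23\\
29&2&44&63&20&45&35
\end{bmatrix},\\[1ex]
\begin{bmatrix}
22&3&81&42&34&47&17&59&64\\
37&54&15&71&76&57&32&20&7\\
33&38&8&55&72&77&52&13&21\\
68&73&43&12&26&4&63&51&29\\
2&16&58&46&41&36&24&66&80\\
53&31&19&78&56&70&39&9&14\\
61&69&30&5&10&27&74&44&49\\
75&62&50&25&6&11&67&28&45\\
18&23&65&35&48&40&1&79&60
\end{bmatrix}.
\end{gather*}}%
Each has distinct entries. Along every row, column and main diagonal, the entries sum
to $408$, $238$ and $369$ respectively, and their squares sum to $36826$, $10400$ and
$20049$. So if $(z_{ij})$ is one of these squares, its entries have the same rational
mean $\mu$ and the same rational variance $\tau > 0$ along each of these lines. The
squares of the entries of the matrix $\big(u + (z_{ij} - \mu)v\big)$ then have mean
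$u^2 + \tau v^2$ along each of them. We use the ellipse $u^2 + \tau v^2 = 1$, which
contains $(1,0)$. \qed

\end{document}
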